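\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheoremstyle{maintheorem}{}{}{\itshape}{}{\bfseries}{}{.5em}{#1 \thmnote{#3}.}
\theoremstyle{maintheorem}
\newtheorem*{mainthm}{Theorem}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\T}{\mathcal T}
\newcommand{\girth}{\operatorname{girth}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\phi}{\varphi}
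\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\bar}{\overline}

\title[Stabilisation of higher Alexander norms]{Stabilisation of higher Alexander norms for free-by-cyclic groups and descending HNN extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Funke and Kielak proved that the higher Alexander norms $\delta_k$ of a descending HNN extension $G=F_n\ast_g$ are bounded above by its Thurston norm. We determine the limit of these norms and bound the level at which it is attained.

Let $\ell$ bound the lengths of the images of the generators under $g$. If $g$ is an automorphism, then $\delta_k$ is the Thurston norm for all $k\geq n\log_3\ell+2$. In general, the largest residually solvable quotient of $G$ is again a descending HNN extension of a free group, and $\delta_k$ is the Thurston norm of this quotient for all $k\geq17n^3\log_2\ell$. In each rank $n\geq3$ both bounds are optimal up to a constant factor.

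The Funke--Kielak inequality is eventually an equality exactly when $G$ is residually solvable, and this property is decidable.
\end{abstract}

\maketitle

\section{Introduction}

The universal $L^2$-torsion of Friedl and L\"uck \cite{FL} gives rise to a formal difference of polytopes $P_{L^2}(G)$ in the first homology of a suitable $L^2$-acyclic group $G$. For aspherical $3$-manifolds other than the solid torus, its width is the Thurston norm. The same construction can be carried out over the quotients $\Gamma_k=G/G_r^{k+1}$ by the rational derived series. It yields the \emph{higher Alexander polytopes} $P_k(G)$, whose widths $\delta_k$ are the norms of McMullen \cite{Mc} for $k=0$, and of Harvey \cite{Ha} in general. (When $\Gamma_k$ is cyclic, the classical norm of a primitive class exceeds the width by $1$. We always use $\delta_k$ for the width.)

Let $G=F_n\ast_g$ be the descending HNN extension along a monomorphism $g\colon F_n\to F_n$, with $n\geq2$. Funke and Kielak call the width of $P_{L^2}(G)$ the \emph{Thurston norm} $\|\cdot\|_T$ of $G$. Their main theorem \cite[Theorem 4.4]{FK} states that
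\[
\delta_0\leq\delta_1\leq\delta_2\leq\dots\leq\|\cdot\|_T,
\]
with equality on fibred classes. They obtain equality on all classes when $g$ is a unipotent polynomially growing automorphism. An example of Dunfield \cite{Dunf} shows that $\delta_0\neq\|\cdot\|_T$ for some automorphisms.

Kielak and Sun \cite{KS} have since extended the inequality, for free-by-cyclic groups, to twisted Alexander norms. Kielak \cite{Ki} showed that $P_{L^2}(G)$ is a single polytope which governs the Bieri--Neumann--Strebel invariant. For free-by-cyclic groups, Jaikin-Zapirain, Kudlinska and S\'anchez-Peralta \cite{JKS} related $\|\cdot\|_T$ to the complexity of splittings. When $G$ is residually solvable, L\"uck approximation \cite{JL} can be used to show that $\delta_k=\|\cdot\|_T$ for large $k$. We make no claim to this qualitative statement, which comes with no estimate on $k$.

Our first result is such an estimate. Throughout, $\ell\geq2$ is an integer such that $g$ sends every generator to a word of length at most $\ell$.

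\begin{mainthm}[\ref{thm:fbc}]
If $g$ is an automorphism, then $P_k(G)=P_{L^2}(G)$, and hence $\delta_k=\|\cdot\|_T$, for every $k\geq n\log_3\ell+2$.
\end{mainthm}

For other monomorphisms the sequence need not reach the Thurston norm. It still stabilises after logarithmically many steps, and its limit is the Thurston norm of another group.

\begin{mainthm}[\ref{thm:main}]
Let $N$ be the intersection of the derived series of $G=F_n\ast_g$. Then $N$ is perfect, $G/N$ is a descending HNN extension of a free group of rank at most $n$, and
\[
P_k(G)=P_{L^2}(G/N)\qquad\text{for every }k\geq17n^3\log_2\ell.
\]
\end{mainthm}

This leads to a description of the case of equality. It is enough to test the epimorphism $\phi\colon G\to\Z$ induced by the HNN extension.

\begin{mainthm}[\ref{thm:equality}]
The following are equivalent.
\begin{enumerate}
\item $G$ is residually solvable.
\item $G$ has no non-trivial perfect subgroup.
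\item $\delta_k=\|\cdot\|_T$ for some $k\in\N$.
\item $\delta_j(\phi)=\|\phi\|_T$ for some $j\in\N$.
\end{enumerate}
If $j$ is as in \textup{(4)}, then $P_k(G)=P_{L^2}(G)$ for every $k\geq j+2n\log_2\ell+3$.
\end{mainthm}

As a consequence, residual solvability of $F_n\ast_g$ is decidable (Corollary~\ref{cor:decide}). The closest precedent for these group-theoretic statements is due to Linton \cite{Li}. He showed that the largest residually rationally solvable quotient of a one-relator group is a computable one-relator group, and that the kernel is rationally perfect.

In Section~\ref{sec:ex} we construct automorphisms of every rank $n\geq3$ which need $\log_4\ell-O(1)$ steps. We also construct monomorphisms which satisfy (4) with $j=0$ and need more than $(n-5)(\log_4\ell-1)$ steps. So, up to constant factors, all three bounds are optimal in $\ell$, and the last is optimal in $n$ and $\ell$ simultaneously. We do not determine the best dependence on $n$ in the first two.

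The proofs rest on an effective form of L\"uck approximation (Theorem~\ref{thm:girth}). It says that the Newton polytope of a determinant over a free group is preserved in every locally indicable quotient without short relations.

\section{Preliminaries}

\subsection{Descending HNN extensions and Fox calculus}

Let $F$ be free with basis $s_1,\dots,s_n$ and word length $|\cdot|$. Until Section~\ref{sec:hnn} any rank $n\geq0$ is allowed. We write
\[
G=\langle F,t\mid t^{-1}xt=g(x)\text{ for }x\in F\rangle .
\]
The induced epimorphism $\phi$ sends $t$ to $1$. Its kernel is the ascending union of the groups $t^mFt^{-m}$, and so is locally free. The rational derived series is given by $G_r^0=G$ and $G_r^{k+1}=\ker(G_r^k\to H_1(G_r^k;\Q))$. For $k\in\N=\{0,1,\dots\}$ put
\[
\Gamma_k=G/G_r^{k+1},\qquad R_k=F\cap G_r^{k+1}.
\]
Put also $\Gamma_\infty=G$, $R_\infty=1$ and $H=\Gamma_0$. All the groups $\Gamma_k$ are locally indicable. We write $R'$ for the commutator subgroup of a group $R$, and $R^{(k)}$ for its derived series.

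For $w\in F$ let $dw\in(\Z F)^n$ be the row of Fox derivatives of $w$. The map $d$ is a \emph{derivation}, that is, $d(uv)=du+u\,dv$. If $\sigma$ is the column with entries $s_i-1$, then $dw\cdot\sigma=w-1$. If $q$ is a homomorphism from $F$ to a free group with a basis, and $J_q$ is the matrix with rows $dq(s_i)$, then the chain rule reads $dq(w)=q(dw)J_q$.

We say that an identity holds \emph{over $\Gamma$} if it holds after the coefficients are mapped to $\Q\Gamma$. Over a quotient $F/R$, the vector $dw$ is the $1$-chain traced by $w$ in the Cayley graph. Hence, for $u\in R$,
\begin{equation}\label{eq:magnus}
du=0\text{ over }F/R\quad\Longleftrightarrow\quad u\in R'.
\end{equation}

Let $T=tJ_g$, a matrix over $\Z G$. The chain rule gives $dw\,T^m=t^m\,dg^m(w)$. We will make constant use of the derivation
\begin{equation}\label{eq:D}
Dw=dw\,T^n=t^n\,dg^n(w),\qquad\text{which satisfies}\quad Dw\cdot\sigma t^{-n}=w-1.
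\end{equation}

\subsection{Skew-fields and valuations}

Let $\Gamma$ be a countable locally indicable group. It satisfies the Atiyah Conjecture \cite{JL}, so $\Q\Gamma$ lies in the Linnell skew-field $\D(\Gamma)$. We use the following standard properties; see \cite[Chapter 10]{Lu} and \cite[Section 2]{FK}. Inclusions of groups induce inclusions of skew-fields. If $\Gamma/K$ is finitely generated free-abelian, then $\D(\Gamma)$ is the Ore localisation of the crossed product $\D(K)\ast(\Gamma/K)$. If $\Gamma$ is solvable, then $\D(\Gamma)$ is the left and right Ore localisation of $\Q\Gamma$. All determinants are Dieudonn\'e determinants.

A homomorphism $\psi\colon\Gamma\to\Z$ defines a valuation $v_\psi$ on $\D(\Gamma)$. It is trivial if $\psi=0$. Otherwise, choose $z$ such that $\psi(z)>0$ generates the image, and for $a_i\in\D(\ker\psi)$ set
\[
v_\psi\Big(\sum a_iz^i\Big)=\min\{\psi(z^i)\mid a_i\neq0\}.
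\]
These valuations are compatible with passing to subgroups. Gaussian elimination gives the following fact.
\begin{itemize}
\item[$(\ast)$] A square matrix over $\D(\ker\psi)[z]$ with invertible constant term is invertible over $\D(\Gamma)$, and its determinant has valuation $0$.
\end{itemize}

Now let $\Gamma=\Gamma_k$ with $k\leq\infty$. A non-zero element of $\D(\ker(\Gamma\to H))\ast H$ has a Newton polytope, the convex hull of its support in $H\otimes\R$. This extends to a homomorphism $P$ from $\D(\Gamma)^\times$ to the group of formal differences of polytopes. For $\psi\colon H\to\Z$, the number $v_\psi(x)$ is the minimum of $\psi$ on $P(x)$, extended additively to differences. These numbers determine $P(x)$. For $a_j\in\D(\ker\phi)$ we have
\begin{equation}\label{eq:min}
v_\psi\Big(\sum a_jt^j\Big)=\min_jv_\psi(a_jt^j),
\end{equation}
since after clearing denominators the summands have disjoint supports in $H$.

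\subsection{The invariants}

Let $\Delta_k$ be the determinant of $I-T$ over $\D(\Gamma_k)$. By \cite[Theorem 3.2]{FK} it is non-zero and, up to translation,
\[
P_k=P_k(G)=P(\Delta_k)-P(t-1),\qquad P_{L^2}(G)=P_\infty .
\]
These formulae may be taken as definitions. For integral classes $\psi$ they give
\begin{equation}\label{eq:delta}
\delta_k(\psi)=-v_\psi(\Delta_k)-v_{-\psi}(\Delta_k)-|\psi(t)|,\qquad\|\psi\|_T=\delta_\infty(\psi).
\end{equation}

Let $r_k$ be the rank of $T^n$ over $\D(\Gamma_k)$. By Fitting's lemma, $\D(\Gamma_k)^n$ is the direct sum of the kernel and the row space of $T^n$, and all higher powers of $T$ have the same kernel and row space.

\begin{lem}\label{lem:rank}
For every $k\leq\infty$ we have $\delta_k(\phi)=r_k-1$.
\end{lem}
\begin{proof}
Apply Fitting's lemma to the semilinear map $v\mapsto t^{-1}vT$ of $\D(\ker\phi)^n$. It shows that $T$ is conjugate to the block sum of a nilpotent matrix and a matrix $tC$ with $C\in\mathrm{GL}_{r_k}(\D(\ker\phi))$. So $\Delta_k=\det(I-tC)$, and $(\ast)$ gives $v_\phi(\Delta_k)=0$ and $v_{-\phi}(\Delta_k)=-r_k$.
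\end{proof}

\begin{lem}\label{lem:recursion}
Let $k\in\N$. Then $G_r^{k+2}=(G_r^{k+1})'$. An element $u\in R_k$ lies in $R_{k+1}$ if and only if $Du=0$ over $\Gamma_k$.
\end{lem}
\begin{proof}
The group $G_r^{k+1}$ is the ascending union of the free groups $t^mR_kt^{-m}$, so its abelianisation is torsion-free. This proves the first claim. It follows that $u\in R_{k+1}$ if and only if $g^m(u)\in R_k'$ for some $m$. By \eqref{eq:magnus} this means that $du\,T^m=0$ over $\Gamma_k$ for some $m$, or equivalently for $m=n$.
\end{proof}

\subsection{Girth}

The \emph{girth} of a normal subgroup $R$ of a free group with a basis is the least length of a non-trivial element of $R$. It is $\infty$ if $R=1$. The next estimate is due to Elkasapy and Thom \cite{ET}.

\begin{lem}\label{lem:three}
We have $\girth(R')\geq3\girth(R)$.
\end{lem}
\begin{proof}
A non-trivial cyclically reduced $w\in R'$ traces an immersed null-homologous loop in the Cayley graph of the quotient by $R$. The loop crosses each edge of its image at least twice. The image has no leaves and is not a circle, so it contains a theta graph or two edge-disjoint cycles. Hence it has at least $\frac32\girth(R)$ edges.
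\end{proof}

\section{Dieudonn\'e determinants and girth}

In this section we compute valuations of determinants by linear algebra over $\Q$. The stability condition below is that of King \cite{King}. Lemmas~\ref{lem:hungarian} and~\ref{lem:leading} are a form of the min--max formula of Hirai, Iwamasa, Oki and Soma \cite{HIOS}. We iterate them along infinite cyclic covers, in the manner of Howie's towers \cite{Ho} and Weist's localisation for quivers \cite{We}.

\begin{dfn}
Let $Y$ be a finite bipartite graph in which each edge $e$ runs from a \emph{source} $\iota e$ to a \emph{sink} $\tau e$. A \emph{representation} $\V$ of $Y$ of \emph{size} $s\geq1$ consists of non-zero $\Q$-vector spaces $V_y$ at the vertices and linear maps $A_e\colon V_{\iota e}\to V_{\tau e}$, written on the right. We require the total dimension at the sources and the total dimension at the sinks to equal $s$.

A \emph{subrepresentation} is a family of subspaces $U_y\leq V_y$ with $U_{\iota e}A_e\leq U_{\tau e}$ for all $e$. We call $\V$ \emph{semistable} if no subrepresentation has larger total dimension at the sources than at the sinks.

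A \emph{labelling} $\gamma$ assigns an element $\gamma_e$ of a locally indicable group $\Gamma$ to each edge. It defines the $s\times s$ matrix $A(\V,\gamma)=\sum_eA_e\gamma_e$ over $\Q\Gamma$.
\end{dfn}

If $\V$ is not semistable, then $A(\V,\gamma)$ is singular over $\D(\Gamma)$: in suitable bases, some set of rows is supported in a smaller set of columns.

Let $c$ be an integer-valued function on the edges. Call a grading $V_y=\bigoplus_{i\in\Z}V_{y,i}$ of the vertex spaces \emph{admissible} if
\[
V_{\iota e,i}\,A_e\leq\bigoplus_{j\leq i+c(e)}V_{\tau e,j}\qquad\text{for all }e\text{ and }i.
\]
Its \emph{weight} $\omega$ is the sum of the degrees at the sinks minus the sum of the degrees at the sources, counted with multiplicity.

An admissible grading defines a graph $Y'$ whose vertices are the pairs $(y,i)$ with $V_{y,i}\neq0$. There is an edge over $e$ from $(\iota e,i)$ to $(\tau e,i+c(e))$ whenever both are vertices. The spaces $V_{y,i}$ and the corresponding components of the maps $A_e$ form the \emph{leading representation} $\V'$ of $Y'$, again of size $s$. The map $Y'\to Y$ is an immersion, and we pull labellings back along it.

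\begin{lem}\label{lem:hungarian}
If $\V$ is semistable, then for every $c$ there is an admissible grading for which $\V'$ is semistable.
\end{lem}
\begin{proof}
Placing the sources in degree $0$ and the sinks in degree $\min c$ gives an admissible grading. For any admissible grading, the parts of degree at most $i$ at the sources and at most $i+\max c$ at the sinks form a subrepresentation. By semistability, the $m$th smallest sink degree exceeds the $m$th smallest source degree by at most $\max c$. So $\omega\leq s\max c$, and we may choose an admissible grading of maximal weight.

Suppose that a subrepresentation $(U_{y,i})$ violates the semistability of $\V'$. Choose a complement to each $U_{y,i}$ in $V_{y,i}$. Keep the complement in degree $i$ and move $U_{y,i}$ to degree $i-1$. No degree at a sink increases, and $A_e$ maps $U_{\iota e,i}$ into
\[
U_{\tau e,i+c(e)}\oplus\bigoplus_{j<i+c(e)}V_{\tau e,j}.
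\]
So the new grading is admissible. Its weight is larger, which is a contradiction.
\end{proof}

\begin{lem}\label{lem:leading}
Let $\psi\colon\Gamma\to\Z$ be a homomorphism, and take a grading admissible for $c(e)=\psi(\gamma_e)$. If $A(\V',\gamma)$ is invertible over $\D(\Gamma)$, then so is $A(\V,\gamma)$, and $v_\psi(\det A(\V,\gamma))=\omega$.
\end{lem}
\begin{proof}
After replacing $\Gamma$ by $\Gamma\times\Z$ and extending $\psi$, we may assume that $\psi(z)=1$ for some $z$. In graded bases, multiply the rows of degree $i$ on the left by $z^i$, and the columns of degree $j$ on the right by $z^{-j}$. This turns $A(\V,\gamma)$ into a matrix over $\D(\ker\psi)[z]$. Its constant term is $A(\V',\gamma)$, rescaled in the same way. Now apply $(\ast)$.
\end{proof}

\begin{prop}\label{prop:tower}
Let $\V$ be semistable of size $s$. Suppose that no reduced closed path in $Y$ of length between $1$ and $2s$ has trivial label in $\Gamma$. Then $A(\V,\gamma)$ is invertible over $\D(\Gamma)$.
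\end{prop}
\begin{proof}
The graph $Y$ has at most $2s$ vertices. We use downward induction on the number of vertices and, when this is fixed, upward induction on the number of edges. Replacing $\gamma_e$ by $\lambda_{\iota e}\gamma_e\lambda_{\tau e}^{-1}$, with $\lambda_y\in\Gamma$, affects neither the hypothesis nor the conclusion. So we may assume that the labels are trivial on a maximal forest.

Suppose first that $Y$ is a forest, so that $A(\V,\gamma)=\sum A_e$ is a rational matrix. Assume that it kills a non-zero vector $(u_y)$. Consider the $a\geq1$ sources with $u_y\neq0$, the edges leaving them, and the $b$ sinks at which these edges end. There are at most $a+b-1$ such edges. At each of the $b$ sinks the vectors $u_{\iota e}A_e$ sum to zero. So these vectors span subspaces of total dimension at most $a-1$, contrary to semistability.

If $Y$ is not a forest, it contains an embedded cycle, which has length at most $2s$. Hence the labels generate a non-trivial group, and we may take this group to be $\Gamma$. Choose an epimorphism $\psi\colon\Gamma\to\Z$ and apply Lemma~\ref{lem:hungarian} to $c(e)=\psi(\gamma_e)$. As $Y'\to Y$ is an immersion, $\V'$ satisfies the hypotheses of the proposition.

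The graph $Y'$ has at least as many vertices as $Y$. If the numbers agree, then $Y'$ is a subgraph of $Y$ on which $c$ is a coboundary. It is a proper subgraph, since $c$ is non-zero and vanishes on a maximal forest. So $A(\V',\gamma)$ is invertible by induction, and Lemma~\ref{lem:leading} completes the proof.
\end{proof}

\begin{thm}\label{thm:girth}
Let $E$ be free with basis $y_1,\dots,y_r$, and let $M$ be a square matrix over $\Q E$. Suppose that the $i$th row of $M$ is supported on a subtree $\tau_i\ni1$ of the Cayley tree, and that the numbers of vertices of the $\tau_i$ sum to at most $s$. Let $\pi\colon E\to\Gamma$ be a homomorphism to a locally indicable group with $\girth(\ker\pi)>2s$.

Then $M$ is invertible over $\D(E)$ if and only if $\pi(M)$ is invertible over $\D(\Gamma)$. In that case
\[
v_\psi(\det\pi(M))=v_{\psi\pi}(\det M)\qquad\text{for every }\psi\colon\Gamma\to\Z.
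\]
\end{thm}
\begin{proof}
We first linearise $M$. Form a square matrix $A$ with a row $(i,w)$ for each vertex $w$ of each $\tau_i$, and with two kinds of columns. Each column $j$ of $M$ gives a column whose entry in row $(i,w)$ is the coefficient of $w$ in $M_{ij}$. Each edge $(w,wy_l)$ of $\tau_i$ gives a column with $y_l$ in row $(i,w)$, with $-1$ in row $(i,wy_l)$, and with zeros elsewhere.

Multiply row $(i,w)$ on the left by $w$, and the column of the edge $(w,wy_l)$ on the right by $(wy_l)^{-1}$. Then add all other rows $(i,w)$ to row $(i,1)$. The result is block triangular. Its diagonal blocks are $M$ and the reduced incidence matrix of a forest, which is invertible over $\Z$. These operations commute with $\pi$, so it suffices to prove the theorem for $A$.

We have $A=A_0+\sum A_ly_l$ with rational matrices $A_l$. So $A$ is the matrix of a representation $\V$ of size at most $s$, on a graph with two vertices and with edges labelled $1,y_1,\dots,y_r$. The label of a non-trivial reduced closed path is a non-trivial element of $E$ no longer than the path. Hence this labelling and its image under $\pi$ both satisfy the path condition of Proposition~\ref{prop:tower}.

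If $\V$ is not semistable, then $A$ and $\pi(A)$ are both singular. Otherwise, apply Lemma~\ref{lem:hungarian} with $c$ the value of $\psi\pi$ on the labels. By Proposition~\ref{prop:tower}, the matrix of $\V'$ is invertible for both labellings. By Lemma~\ref{lem:leading}, both $A$ and $\pi(A)$ are invertible, and both determinants have valuation $\omega$.
\end{proof}

\section{Thurston and higher Alexander norms of free-by-cyclic groups}

The matrix $I-T$ involves the stable letter. To apply Theorem~\ref{thm:girth} we express its determinant through determinants over $F$, by means of cyclic vectors.

\begin{prop}\label{prop:compare}
Let $k,k'\leq\infty$ and $\beta\geq1$. Let $q\colon F\to E$ be an epimorphism onto a free group with a basis, such that $|q(s_i)|\leq\beta$ for all $i$ and $\ker q\leq R_k\cap R_{k'}$. If $q(R_k)$ and $q(R_{k'})$ have girth greater than $6\beta\ell^n$, then $P_k=P_{k'}$.
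\end{prop}
\begin{proof}
Fix $\psi\colon H\to\Z$. Call an $n\times n$ matrix \emph{short} if its rows are $dw_1,\dots,dw_n$ with $\sum|w_i|\leq2\ell^n$. The image of a short matrix under $q$ satisfies the support condition of Theorem~\ref{thm:girth} with $s=2\beta\ell^n+n\leq3\beta\ell^n$. So a short matrix is invertible over $\D(\Gamma_k)$ if and only if it is invertible over $\D(\Gamma_{k'})$, and its two determinants then have the same valuation.

Work over $\D(\Gamma_k)$. For $i=1,\dots,n$ in turn, choose $m_i\geq0$ maximal such that the vectors $dg^j(s_h)$, with $h\leq i$ and $0\leq j<m_h$, are linearly independent. The span of all the chosen vectors contains every $ds_i$. So $\sum m_i=n$, and these vectors are the rows of an invertible matrix $B$. The words involved have total length at most $1+\ell+\dots+\ell^{n-1}\leq\ell^n$. Hence $B$ is short, and remains short when any one row is replaced by some $dg^{m_i}(s_i)$.

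Since $dw\,T=t\,dg(w)$, we have $BTB^{-1}=tC$, where the rows of $C$ are the coordinates of the vectors $dg^{j+1}(s_i)$ in the basis $B$. The matrix $C$ has entries in $\D(\ker\phi)$. It is block triangular with companion matrices on the diagonal.

If $c$ is a coordinate of $dg^{m_i}(s_i)$, then replacing the corresponding row of $B$ by $dg^{m_i}(s_i)$ gives a short matrix with determinant $c\det B$. Therefore $B$ is also invertible over $\D(\Gamma_{k'})$, and the matrix $C$ formed there has the same zero entries, and non-zero entries of the same valuations.

Consider a diagonal block of $C$ of size $m$, with last row $(c_0,\dots,c_{m-1})$. Row reduction shows that the corresponding block of $I-tC$ has determinant $1-\sum_jtc_jt^{m-1-j}$. By \eqref{eq:min} its valuation is
\begin{equation}\label{eq:companion}
\min\Big\{0,\ \min_j\big(v_\psi(c_j)+(m-j)\psi(t)\big)\Big\}.
\end{equation}
Summing over the blocks gives $v_\psi(\Delta_k)=v_\psi(\Delta_{k'})$. As $\psi$ was arbitrary, $P_k=P_{k'}$.
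\end{proof}

Formula \eqref{eq:companion} does not depend on the hypotheses of the proposition. It shows in particular that $v_\psi(\Delta_k)\leq0$ for all $\psi$ and $k$.

\begin{thm}\label{thm:fbc}
If $g$ is an automorphism, then $P_k(G)=P_{L^2}(G)$, and hence $\delta_k=\|\cdot\|_T$, for every $k\geq n\log_3\ell+2$.
\end{thm}
\begin{proof}
Here $\ker\phi=F$, so $R_k=G_r^{k+1}$, and $R_{k+1}=R_k'$ by Lemma~\ref{lem:recursion}. Lemma~\ref{lem:three} gives $\girth(R_k)\geq3^k\geq9\ell^n$. Apply Proposition~\ref{prop:compare} with $q$ the identity and $k'=\infty$.
\end{proof}

\section{Higher Alexander norms of descending HNN extensions}\label{sec:hnn}

From now on $n\geq2$. For a general monomorphism the girth of $R_k$ may stay bounded. We show that short relations persist once the rank $r_k$ has been constant for long enough, and that they can then be removed by passing to a free quotient of $F$.

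\subsection{Short relations}

The first assertion below is well known; its proof by initial forms goes back to Strebel \cite{St}.

\begin{lem}\label{lem:halving}
The sequence $(r_k)_{k\in\N}$ is non-decreasing. If $j\leq k<\infty$ and $r_j=r_k$, then every $u\in R_k\smallsetminus R_{k+1}$ satisfies $|u|\geq2^{k-j}\ell^{-n}$.
\end{lem}
\begin{proof}
Fix $i\in\N$. The kernel $M$ of $\Gamma_{i+1}\to\Gamma_i$ is torsion-free abelian. So the powers of the augmentation ideal of $\Q M$ intersect trivially, and their associated graded ring is the polynomial ring $\operatorname{Sym}(M\otimes\Q)$. Filter $\Q\Gamma_{i+1}$ by the ideals which these powers generate. The associated graded ring is the crossed product $\operatorname{Sym}(M\otimes\Q)\ast\Gamma_i$. It is a domain, since $\Gamma_i$ is left-orderable, and it is free as a right $\Q\Gamma_i$-module on the monomials $\mu$.

A non-zero row vector $z$ over $\Q\Gamma_{i+1}$ has a non-zero initial form
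\[
\ini(z)=\sum_\mu\mu z_\mu ,
\]
taken in the lowest degree that occurs among its entries. Each $z_\mu$ is a vector over $\Q\Gamma_i$. Its support lies in the image of the support of $z$; here the support of a vector is a set of pairs consisting of a group element and a coordinate.

Let $B$ consist of $r_i$ rows of $T^n$ whose images over $\Gamma_i$ are independent, and write $\bar B$ for the image of $B$. For a non-zero row $\lambda$ over $\Q\Gamma_{i+1}$ we have $\ini(\lambda)\bar B\neq0$. Hence $\lambda B\neq0$ and $\ini(\lambda B)=\ini(\lambda)\bar B$. This proves that $r_i\leq r_{i+1}$.

Let $Z_i$ be the set of vectors $z\in(\Q\Gamma_i)^n$ which satisfy $z\sigma=0$ and lie in the row space of $T^n$ over $\D(\Gamma_i)$.

\smallskip\noindent
\textbf{Claim.} \emph{If $r_i=r_{i+1}$ and $0\neq z\in Z_{i+1}$, then $Z_i$ contains a non-zero vector whose support has at most $\frac12|\supp z|$ elements.}
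\smallskip

In this case the rows of $B$ span the row space of $T^n$ at both levels. So $\alpha z=\lambda B$ for some non-zero $\alpha\in\Q\Gamma_{i+1}$ and some row $\lambda$, and
\[
\ini(\alpha)\ini(z)=\ini(\lambda)\bar B.
\]
If $y$ is a column over $\Q\Gamma_i$ with $\bar By=0$, it follows that $\ini(z)y=0$, and so $z_\mu y=0$ for all $\mu$. Such columns span the right kernel of $\bar B$ over $\D(\Gamma_i)$. Hence every $z_\mu$ lies in the row space of $\bar B$. Also $z\sigma=0$ implies $z_\mu\sigma=0$. Thus $z_\mu\in Z_i$ for all $\mu$.

The image $\bar z$ of $z$ over $\Gamma_i$ is either $0$ or $\ini(z)$, so it lies in the row space of $T^n$. On the other hand, $z$ is a $1$-cycle in the graph with vertex set $\Gamma_{i+1}$ and edges $(\gamma,\gamma s_h)$. It is therefore a linear combination of vectors $\gamma\,du$ with $u\in R_{i+1}$, and Lemma~\ref{lem:recursion} gives $\bar zT^n=0$. By Fitting's lemma, $\bar z=0$. So every point in the image of $\supp z$ has at least two preimages in $\supp z$, and any non-zero $z_\mu$ proves the claim.

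Now let $u\in R_k\smallsetminus R_{k+1}$. By Lemma~\ref{lem:recursion} and \eqref{eq:D}, the vector $Du$ is a non-zero element of $Z_k$, and its support has at most $\ell^n|u|$ elements. Applying the claim $k-j$ times gives $\ell^n|u|\geq2^{k-j}$.
\end{proof}

\subsection{Derivations and free quotients}

We use structure trees in the following form; see also \cite[Section 2]{Dunw}.

\begin{thm}[Dicks--Dunwoody {\cite[Section II.1 and Theorem II.2.20]{DD}}]\label{thm:DD}
Let a group $Q$ act on a connected graph $X$, and let $L\geq1$. There are a $Q$-tree $\T$ and an equivariant map $p$ from the vertices of $X$ to the vertices of $\T$ with the following properties.
\begin{enumerate}
\item For every edge $e$ of $\T$, the preimages of the two sides of $e$ span non-empty connected subgraphs of $X$. The set $\cut(e)$ of edges joining them has at most $L$ elements.
\item Every set of vertices joined to its complement by at most $L$ edges is a finite Boolean combination of such preimages.
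\end{enumerate}
\end{thm}

After subdividing we may assume that $Q$ acts on $\T$ without inversions.

\begin{lem}\label{lem:tree}
Let $Q$ be a quotient of $F$ acting freely on a set $\Omega$. Let $L\geq1$, and let $\theta\colon Q\to\Z\Omega$ be a derivation with $\sum_i\|\theta(s_i)\|_1\leq L$. Then there is an epimorphism $q\colon Q\to E$ onto a free group with a basis such that:
\begin{enumerate}
\item $\ker q$ is generated by elements $x$ which have finite order or satisfy $\theta(x)\in(x-1)\Z\Omega$;
\item $|q(s_i)|\leq nL$ for all $i$;
\item if $Q$ is defined by relators of length at most $\rho$, where $\rho\geq1$, then every basis element of $E$ is the image of a word of length at most $4nL\rho$.
\end{enumerate}
\end{lem}
\begin{proof}
Apply Theorem~\ref{thm:DD} to the Cayley graph $X$ of $Q$. The stabiliser of an edge $e$ of $\T$ acts freely on $\cut(e)$, and so is finite. Let $Q_0$ be the subgroup generated by all vertex stabilisers. By Bass--Serre theory, $Q_0\backslash\T$ is a tree on which $E=Q/Q_0$ acts freely. So $E$ is free, of some rank $r\leq n$. Collapsing the lifts of a maximal subtree of $Q\backslash\T$ turns $Q_0\backslash\T$ into the Cayley tree $\bar\T$ of a basis of $E$. We take the image of $p(1)$ as its vertex $1$.

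(1) Let $x$ have infinite order and fix a vertex $o$ of $\T$. An edge $e$ separates $p(x^m)$ from $o$ only if $x^{-m}e$ lies between $p(1)$ and $o$. This happens for finitely many $m\in\Z$.

For $\omega\in\Omega$ and $y\in Q$, let $f(y)$ be the coefficient of $\omega$ in $\theta(y)$. Then $f(ys_i)-f(y)$ is the coefficient of $y^{-1}\omega$ in $\theta(s_i)$. So $f$ changes along at most $L$ edges of $X$. It has finitely many level sets, and Theorem~\ref{thm:DD}(2) applies to each. Hence $f(x^m)$ takes a single value for all but finitely many $m\in\Z$. Since $f(x^{m+1})-f(x^m)$ is the coefficient of $x^{-m}\omega$ in $\theta(x)$, the coefficients of $\theta(x)$ sum to zero over every $\langle x\rangle$-orbit. Thus $\theta(x)\in(x-1)\Z\Omega$.

(2) If $ye$ lies on the geodesic from $p(1)$ to $p(s_i)$, then $(y^{-1},y^{-1}s_i)\in\cut(e)$. So this geodesic contains at most $L$ edges from each orbit. Only $r$ orbits survive in $\bar\T$.

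(3) We first bound the diameter of $\cut(e)$, by an argument of Tim\'ar \cite{Ti}. Suppose that $\cut(e)$ is partitioned into two non-empty sets and that no relator loop meets both. Then every relator loop, and hence every loop, crosses the first set an even number of times. But both sides of the cut are connected, so some loop crosses that set exactly once. This contradiction shows that any two distinct edges of $\cut(e)$ are linked by a chain of fewer than $L$ relator loops. So the endpoints of the edges of $\cut(e)$ form a set of diameter at most $L\rho$.

Send each edge of $X$ to a geodesic of $\T$. This induces an equivariant map from $\bar X=Q_0\backslash X$ to $\bar\T$ which is the identity on the common vertex set $E$. For an edge $e$ of $\bar\T$, let $U(e)$ be the set of endpoints of those edges of $\bar X$ whose image crosses $e$. The edges of $\T$ over $e$ form one $Q_0$-orbit. So $U(e)$ is the image of the set of endpoints of a single cut, and has diameter at most $L\rho$ in $\bar X$.

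Let $e$ be incident with $1$, and take a path in $\bar X$ from $1$ to the other endpoint of $e$. List, in order, the edges $e_1,e_2,\dots$ incident with $1$ which its image crosses. The list contains $e$, and $1\in U(e_1)$. If $e_i$ is crossed away from $1$, then $e_{i+1}=e_i$. Otherwise, either one edge of $\bar X$ crosses both $e_i$ and $e_{i+1}$, or the path visits the vertex $1$ between the two crossings. In every case $U(e_i)$ meets $U(e_{i+1})$.

There are $2r$ edges at $1$, so $U(e)$ lies within distance $2rL\rho$ of $1$ in $\bar X$. By equivariance the same holds for the other endpoint of $e$. The two endpoints are therefore at distance at most $4nL\rho$ in $\bar X$.
\end{proof}

We will combine (1) with the following observation. Let $\Gamma$ be a quotient of $G$ for which $\Z\Gamma$ is a domain, and let $x\in F$. Then, over $\Gamma$,
\begin{equation}\label{eq:inner}
Dx\in(x-1)(\Z\Gamma)^n\quad\Longrightarrow\quad x=1\ \text{ and }\ Dx=0.
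\end{equation}
Indeed, if $Dx=(x-1)v$, then \eqref{eq:D} gives $(x-1)(1-v\sigma t^{-n})=0$, and the second factor has augmentation $1$.

\begin{prop}\label{prop:local}
Put $L=n\ell^n$ and $\Lambda=96nL^4$. If every element of $R_k$ of length at most $\Lambda^n$ lies in $R_{k+1}$, then $P_k=P_{k+1}$.
\end{prop}
\begin{proof}
\textbf{Step 1: choice of scale.} Let $W(\rho)\leq\D(\Gamma_k)^n$ be the span of the vectors $du$ with $u\in R_k$ and $|u|\leq\rho$. By counting dimensions we find $\rho\in\{1,\Lambda,\dots,\Lambda^n\}$ with
\begin{equation}\label{eq:scale}
W(\rho)=W(\Lambda\rho).
\end{equation}
By the hypothesis and Lemma~\ref{lem:recursion}, $T^n$ kills this space. So all elements of $R_k$ of length at most $\Lambda\rho$ lie in $R_{k+1}$. Let $Q$ be the quotient of $F$ by the normal closure of the elements of $R_k$ of length at most $4L\rho$. Then $F\to\Gamma_{k+1}$ factors through $Q$.

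\smallskip\noindent
\textbf{Step 2: lifting $D$ to $Q$.} The group $F/R_k$ acts freely on the $\Z$-basis $\Gamma_k\times\{1,\dots,n\}$ of $(\Z\Gamma_k)^n$. Over $\Gamma_k$, write
\[
Ds_i=\sum_{a\in\mathcal A_i}\varepsilon_a\omega_a ,
\]
where $\varepsilon_a=\pm1$, the $\omega_a$ are basis elements, and $\mathcal A=\bigsqcup\mathcal A_i$ has at most $L$ elements. Join $a,b\in\mathcal A$ by an edge if $\omega_a=x\omega_b$ for some $x\in F$ with $|x|\leq\rho$. Choose a base point in each component, and let $a^\circ$ be the base point in the component of $a$. Then $\omega_a=x_a\omega_{a^\circ}$ for some $x_a\in F$ with $|x_a|\leq L\rho$. Define a derivation $\theta$ from $F$ to the free $\Z F$-module on the base points by
\[
\theta(s_i)=\sum_{a\in\mathcal A_i}\varepsilon_ax_aa^\circ .
\]
The module map $a^\circ\mapsto\omega_{a^\circ}$ takes $\theta$ to $D$. For a word $u$, the element $\theta(u)$ is a sum of terms $\pm px_aa^\circ$, with $p$ a prefix of $u$, and $Du$ is the sum of the corresponding terms $\pm p\omega_a$.

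Let $u\in R_k$ with $|u|\leq\rho$. Since $Du=0$ over $\Gamma_k$, its terms cancel in pairs $p\omega_a=p'\omega_b$. Here $|p^{-1}p'|\leq\rho$, so $a^\circ=b^\circ$. The action is free, so $px_a=p'x_b$ in $\Gamma_k$. Thus $\theta(u)=0$ over $\Gamma_k$. As $\theta(u)$ depends linearly on $du$, equation \eqref{eq:scale} gives the same conclusion for all $u\in R_k$ with $|u|\leq\Lambda\rho$.

Now let $u$ be a defining relator of $Q$. The terms of $\theta(u)$ cancel in pairs over $\Gamma_k$, and each pair gives an element $x_a^{-1}p^{-1}p'x_b\in R_k$. Going the shorter way round the loop $u$, we see that $p^{-1}p'$ is equal in $Q$ to a word of length at most $2L\rho$. So $x_a^{-1}p^{-1}p'x_b$ is equal in $Q$ to an element of $R_k$ of length at most $4L\rho$, and is therefore trivial in $Q$. Hence $\theta(u)=0$ over $Q$. It follows that $\theta$ descends to a derivation from $Q$ to a free $\Z Q$-module.

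\smallskip\noindent
\textbf{Step 3: the free quotient.} Apply Lemma~\ref{lem:tree} to this derivation, and let $q\colon F\to E$ be the composite epimorphism. Elements of finite order in $Q$ die in $\Gamma_{k+1}$. So do the other generators in Lemma~\ref{lem:tree}(1), by \eqref{eq:inner} and Lemma~\ref{lem:recursion}. Thus $\ker q\leq R_{k+1}$. Moreover $|q(s_i)|\leq nL$, and each basis element of $E$ has a preimage of length at most $16nL^2\rho$.

We claim that $S=q(R_k)$ has girth greater than $6L^2$. If not, a shortest non-trivial element $v\in S$ has a preimage $u\in R_k$ with $|u|\leq96nL^4\rho=\Lambda\rho$. Then $du\in W(\rho)$ by \eqref{eq:scale}. The matrix $J_q$ kills $W(\rho)$, by the chain rule and the definition of $Q$. Hence $dv=du\,J_q=0$ over $E/S=F/R_k$. By \eqref{eq:magnus} we get $v\in S'$, which contradicts Lemma~\ref{lem:three}.

Since $q(R_{k+1})\leq S$, Proposition~\ref{prop:compare} applies with $\beta=nL$ and $k'=k+1$.
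\end{proof}

\subsection{The limit}

\begin{thm}\label{thm:main}
Let $N$ be the intersection of the derived series of $G=F_n\ast_g$. Then $N$ is perfect, $G/N$ is a descending HNN extension of a free group of rank at most $n$, and
\[
P_k(G)=P_{L^2}(G/N)\qquad\text{for every }k\geq17n^3\log_2\ell.
\]
\end{thm}
\begin{proof}
\textbf{Stabilisation.} Since $96\leq\ell^7$ and $n\leq\ell^{n-1}$, we have $\Lambda\leq\ell^{9n+2}$. Put
\[
m=\lfloor(9n^2+3n)\log_2\ell\rfloor+1\leq11n^2\log_2\ell,
\]
so that $2^m\ell^{-n}>\Lambda^n$. The $n+2$ numbers $r_0\leq r_m\leq\dots\leq r_{(n+1)m}$ lie between $0$ and $n$. So $r_j=r_{j+m}$ for some $j$ with $j+m\leq(n+1)m\leq17n^3\log_2\ell$.

Suppose that $k\geq j+m$ and $r_k=r_j$. By Lemma~\ref{lem:halving} and Proposition~\ref{prop:local} we have $P_{k+1}=P_k$, and then $r_{k+1}=r_k$ by Lemma~\ref{lem:rank}. By induction, $P_k$ is constant for $k\geq j+m$.

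\smallskip\noindent
\textbf{The quotient.} Lemma~\ref{lem:recursion} gives $G^{(k+1)}\leq G_r^{k+1}\leq G^{(k)}$, so $N=\bigcap G_r^k$. Put $\bar G=G/N$, $R=F\cap N$ and $\bar F=F/R$. Every finite subset of $\bar G$ injects into some $\Gamma_k$. Hence $\bar G$ is torsion-free and $\Z\bar G$ is a domain.

For $u\in R$ we have $Du=0$ over every $\Gamma_k$ with $k\in\N$, and so over $\bar G$. By \eqref{eq:magnus} this says that $t^{-n}Rt^n\leq R'$. As $N$ is the normal closure of $R$, it is perfect.

It also follows that $D$ descends to a derivation from $\bar F$ to the free $\Z\bar F$-module $(\Z\bar G)^n$. By \eqref{eq:inner}, the epimorphism which Lemma~\ref{lem:tree} provides for this derivation is injective. So $\bar F$ is free, possibly of rank $0$ or $1$. Conjugation by $t$ induces a monomorphism $\bar g$ of $\bar F$. The epimorphism $\bar F\ast_{\bar g}\to\bar G$ is compatible with the maps to $\Z$ and is injective on every conjugate of $\bar F$. It is therefore an isomorphism.

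\smallskip\noindent
\textbf{Identification of the limit.} The groups $G$ and $\bar G$ have the same quotients $\Gamma_k$ for $k\in\N$. Let $q\colon F\to\bar F$ be the projection, and put $\bar T=tJ_{\bar g}$. Over $\Gamma_k$ the chain rule gives $TJ_q=J_q\bar T$. By Nielsen reduction, $F$ has a basis consisting of a lift of a basis of $\bar F$ together with elements of $R$. So $J_q$ is onto, and its kernel is spanned by vectors $du$ with $u\in R$. These are killed by $T^n$. Hence $T$ is conjugate to a block triangular matrix whose diagonal blocks are $\bar T$ and a nilpotent matrix. This proves that $P_k(G)=P_k(\bar G)$ for all $k\in\N$.

Finally, the subgroups $q(R_k)$ of $\bar F$ intersect trivially, so their girths tend to infinity. Proposition~\ref{prop:compare}, applied to $\bar G$ and the identity of $\bar F$, gives $P_k(\bar G)=P_{L^2}(\bar G)$ for large $k$.
\end{proof}

\subsection{The case of equality}

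A finitely generated subgroup $A\leq F$ is \emph{compressed} if it lies in no subgroup of $F$ of smaller rank. Jaikin-Zapirain \cite[Corollary 1.2]{Ja} proved that compressed subgroups are $L^2$-independent. This means that the vectors $da$, for $a$ in a basis of $A$, are linearly independent over $\D(F)$.

\begin{thm}\label{thm:equality}
The following are equivalent.
\begin{enumerate}
\item $G$ is residually solvable.
\item $G$ has no non-trivial perfect subgroup.
\item $\delta_k=\|\cdot\|_T$ for some $k\in\N$.
\item $\delta_j(\phi)=\|\phi\|_T$ for some $j\in\N$.
\end{enumerate}
If $j$ is as in \textup{(4)}, then $P_k(G)=P_{L^2}(G)$ for every $k\geq j+2n\log_2\ell+3$.
\end{thm}
\begin{proof}
We keep the notation of the previous proof. By Theorem~\ref{thm:main}, conditions (1) and (2) both say that $N=1$, and this implies (3). Clearly (3) implies (4).

Among the finitely generated subgroups of $F$ which contain $g^m(F)$ for some $m$, choose one of least rank, say $A\geq g^m(F)$. Then $g^n(A)$ is another such subgroup of least rank, so it is compressed. The vectors $dg^n(a)$ lie in the row space of $T^n$, and so $\rk A\leq r_\infty$.

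The image $\bar A$ of $A$ in $\bar F$ is free. Choose elements $a_h\in A$ which map to a basis of $\bar A$. Over $\Gamma_k$, for $k\in\N$, the derivation $D$ factors through $\bar F$. So the vectors $Dg^m(s_i)$, which are the rows of $t^{-m}T^{m+n}$, lie in the span of the vectors $Da_h$. We conclude that
\[
r_k\leq\rk\bar A\leq\rk A\leq r_\infty\qquad\text{for all }k\in\N.
\]

Assume (4). Then $r_j=r_\infty$ by Lemma~\ref{lem:rank}, so $\rk\bar A=\rk A$. Free groups of finite rank are Hopfian, so $g^m(R)\leq A\cap R=1$. Hence $N=1$, which is (1).

In addition $r_i=r_j$ for all $i\geq j$. Let $k\geq j+2n\log_2\ell+3$. A non-trivial $u\in R_k$ lies in $R_i\smallsetminus R_{i+1}$ for some $i\geq k$, so Lemma~\ref{lem:halving} gives $|u|\geq2^{k-j}\ell^{-n}\geq8\ell^n$. Now apply Proposition~\ref{prop:compare} with $q$ the identity and $k'=\infty$.
\end{proof}

\begin{cor}\label{cor:decide}
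There is an algorithm which, given a monomorphism $g$ of $F_n$, decides whether $F_n\ast_g$ is residually solvable.
\end{cor}
\begin{proof}
By Theorems~\ref{thm:main} and~\ref{thm:equality} and Lemma~\ref{lem:rank}, it suffices to compare $r_\infty$ with $r_k$ for one integer $k\geq17n^3\log_2\ell$. Membership in $R_0$ is decidable by linear algebra, and membership in $R_k$ is then decidable by Lemma~\ref{lem:recursion} and induction. So we can compute in the Ore domain $\Q[F/R_k]$. The rank $r_k$ of $J_{g^n}$ over it is found by Gaussian elimination, searching for common multiples where they are needed.

By Lemma~\ref{lem:three} and Theorem~\ref{thm:girth}, applied to square submatrices, $r_\infty$ is the rank of $J_{g^n}$ over $\Q[F/F^{(i)}]$ once $3^i>2n(\ell^n+1)$. This is computed in the same way.
\end{proof}

\section{Examples}\label{sec:ex}

We finish by showing that the logarithmic bounds are needed.

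\begin{prop}
Let $m\geq2$.
\begin{enumerate}
\item For every $n\geq3$ there is an automorphism of $F_n$, with $\ell=4^m+4$, such that $\delta_k\neq\|\cdot\|_T$ for all $k\leq m-2$.
\item For every $n\geq6$ there is a monomorphism of $F_n$, with $\ell=4^m$ and $\delta_0(\phi)=\|\phi\|_T$, such that $\delta_k\neq\|\cdot\|_T$ for all $k\leq(n-5)(m-1)$.
\end{enumerate}
In both cases $\delta_k=\|\cdot\|_T$ for large $k$.
\end{prop}
\begin{proof}
The last sentence follows from Theorems~\ref{thm:fbc} and~\ref{thm:equality}. Write $[x,y]=xyx^{-1}y^{-1}$. The endomorphism $x\mapsto[x,y]$, $y\mapsto[x,y^{-1}]$ of $F_2$ is injective. Its $m$th power sends $x$ to a non-trivial word $w(x,y)\in F_2^{(m)}$ of length at most $4^m$.

In both examples the basis contains letters $a,b,c$, and
\[
g(a)=a,\qquad g(b)=bcu,\qquad g(c)=cu,
\]
where $u$ is a word not involving $c$. The images of the other generators do not involve $b$ or $c$. So $I-T$ is block triangular. With $\xi=c\,\partial u/\partial b$, the block belonging to $b$ and $c$ is
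\[
\begin{pmatrix}1-t-tb\xi&-tb\\-t\xi&1-t\end{pmatrix}.
\]
Subtracting $tbt^{-1}$ times the second row from the first turns the first row into $(1-t,\,-tbt^{-1})$. The block therefore has determinant
\[
\Theta=(1-t)\big(1-t-t\xi(1-t)^{-1}tbt^{-1}\big).
\]

We will choose $\psi\colon G\to\Z$ vanishing on $b$, $c$ and $t$, such that the remaining diagonal entries of $I-T$ are supported in $\ker\psi$. These entries form blocks of size one, so $v_{\pm\psi}(\Delta_k)=v_{\pm\psi}(\Theta)$. If $\xi=0$ over $\Gamma_k$, then $\delta_k(\psi)=0$. If $v_\psi(\xi)<0$ over $G$, then $v_\psi(\Delta_\infty)<0$. As $v_{-\psi}(\Delta_\infty)\leq0$ by \eqref{eq:companion}, formula \eqref{eq:delta} then gives $\|\psi\|_T>0$.

\smallskip
(1) Let $u=a^{-1}w(a^{\pm1},b)a$, and let $g$ fix the remaining generators. Then $g$ is an automorphism. Let $\psi$ send $a$ to $1$ and all other generators of $G$ to $0$. The derivative $\partial w(a,b)/\partial b$ is non-zero, and inverting $a$ negates the values of $\psi$ on its support. So the sign can be chosen to make $v_\psi(\xi)<0$ over $G$. For $k\leq m-2$ we have $F^{(m-1)}\leq R_k$. Thus $u\in R_k'$, and $\xi=0$ over $\Gamma_k$.

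\smallskip
(2) Call the remaining generators $z_0,\dots,z_p$, where $p=n-4\geq2$. Put $u=a^{-1}[z_p,b]a$ and
\[
g(z_0)=z_0^2,\qquad g(z_1)=z_0az_0^{-1},\qquad g(z_{i+1})=w(a,z_i)\quad(1\leq i<p).
\]
Let $E_i=\langle a,z_0,\dots,z_i\rangle$. Then $g$ maps $E_1$ isomorphically onto a subgroup of index two in $E_0$. For $i\geq1$ the element $g(z_{i+1})\in E_i$ lies outside the free factor $E_{i-1}$, so the two generate their free product. By induction $g$ embeds $E_p$ in $E_{p-1}$. Since $g(b)$ and $g(c)$ complete a basis of $E_p$ to a basis of $F$, the map $g$ is injective.

The diagonal blocks of $T$ are $t$, then $t(1+z_0)$, then $p$ zeros, and an invertible $2\times2$ block. So $r_0=r_\infty=4$, and $\delta_0(\phi)=\|\phi\|_T$ by Lemma~\ref{lem:rank}.

Let $\psi$ send $a$ and $z_1$ to $1$, and all other generators of $G$ to $0$. We have $\xi=ca^{-1}(z_p-[z_p,b])$, so $v_\psi(\xi)=-1$ over $G$. Each $z_i$ is conjugate in $G$ to $g(z_i)$, so $z_2\in G^{(m)}$. If $z_i\in G^{(h)}$, then $\langle a,z_i\rangle'\leq G^{(h)}$, and so $z_{i+1}\in G^{(h+m-1)}$. Therefore $z_p\in G^{((n-5)(m-1)+1)}$, and $\xi=0$ over $\Gamma_k$ for all $k\leq(n-5)(m-1)$.
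\end{proof}

\end{document}
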